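\documentclass{article}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\paragraph{Proof:}}{\hfill$\square$\medskip}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}

\title{Tight Welfare Bounds for Eating and Picking Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Price of Anarchy of Probabilistic Serial when $m$ items are allocated to $n$ agents with additive unit-sum valuations. The best previous upper bound, due to Jiang, Ndiaye, Vetta and Wu, was $O(\sqrt n\log m)$, with no matching lower bound. We show that the answer is
$\Theta(\min\{n,m,\sqrt{n\log(2+m/\sqrt n)}\})$
for all $n$ and $m$. When $m/\sqrt n\to\infty$ and $\log m=o(n)$, it is $(\frac12+o(1))\sqrt{n\ln(m/\sqrt n)}$. The same bounds hold for Cardinal Probabilistic Serial and for Round-Robin with a random order, and they extend to Bayesian equilibria with correlated valuations. No envy-free ordinal mechanism has a better leading constant. We also prove that the same order of growth describes the Price of Stability of Probabilistic Serial, and the best guarantee of any ordinal mechanism when agents report truthfully.
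\end{abstract}

\section{Introduction}

\emph{One-sided allocation} is the problem of dividing $m$ items among $n$ agents, without payments, when an agent may receive several items. Course allocation, player drafts and the division of an estate are standard examples. The mechanisms used in such settings are usually \emph{ordinal}: they ask only for a ranking of the items. Behind her ranking, each agent has a numerical value for every item. We take these values to be additive and normalized to sum to one.

Two ordinal mechanisms are especially prominent. In \emph{Probabilistic Serial} \cite{BM01,Kojima09}, all agents simultaneously eat their favorite remaining items, and the amounts eaten become assignment probabilities. In \emph{Round-Robin}, the agents take turns picking items. Neither mechanism is truthful, so it is natural to evaluate them at equilibrium. The \emph{Price of Anarchy} \cite{KP99} is the largest possible ratio between the optimal social welfare and the social welfare of an equilibrium.

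For matchings, where $m=n$ and everyone receives one item, Christodoulou, Filos-Ratsikas, Frederiksen, Goldberg, Zhang and Zhang \cite{CFFGZZ} proved that Probabilistic Serial has Price of Anarchy $\Theta(\sqrt n)$, and that no mechanism does better. Jiang, Ndiaye, Vetta and Wu \cite{JNVW} took up the allocation problem. They proved an upper bound of $O(\sqrt n\log m)$ for Probabilistic Serial and for a variant that they introduced, \emph{Cardinal Probabilistic Serial}. They complemented it with a lower bound of $\Omega(\sqrt n)$, and with examples showing that a logarithmic dependence on $m$ is necessary. To our knowledge, these have remained the best bounds. They leave the Price of Anarchy undetermined even for $m=n$. We close the gap for all $n$ and $m$.

\subsection{Our results}

Throughout the paper we write
\[
g=\ln\Bigl(1+\frac{m}{\sqrt n}\Bigr),\qquad
\Gamma=\min\bigl\{n,\ m,\ \sqrt{n(1+g)}\bigr\}.
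\]
For $m\ge n$ we have $\Gamma=\Theta(\min\{n,\sqrt{n\log m}\})$. By the \emph{main regime} we mean any sequence of pairs $(n,m)$ along which $g\to\infty$ and $g=o(n)$.

In Section~\ref{sec:upper} we prove that the Price of Anarchy of both versions of Probabilistic Serial is $O(\Gamma)$, and at most $(\frac12+o(1))\sqrt{ng}$ in the main regime. In Section~\ref{sec:lower} we match both bounds. For $m=n$, for example, the Price of Anarchy is
\[
(1+o(1))\sqrt{(n\ln n)/8}.
\]
This exceeds the bound for matchings because the optimum may now give several items to one agent. The lower bound also holds for the mixed equilibria of every envy-free ordinal mechanism. Probabilistic Serial is therefore asymptotically optimal in that class, including the leading constant.

In Section~\ref{sec:general} we extend the upper bound to coarse correlated equilibria and to incomplete information, with arbitrary correlations between valuations. Section~\ref{sec:ext} contains three further results. The Price of Stability of both eating mechanisms is $\Theta(\Gamma)$. Round-Robin with a random order has the same asymptotic Price of Anarchy as Probabilistic Serial. Finally, every ordinal mechanism loses a factor $\Omega(\Gamma)$ on truthful rankings, and both Probabilistic Serial and Round-Robin match this bound.

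\subsection{Discussion and related work}

Our starting point is the main idea of \cite{CFFGZZ}. An agent who moves an item to the top of her list can shorten its lifetime by only a constant factor. The lifetimes at an equilibrium therefore give lower bounds on utilities, and only a few items can have short lifetimes. Jiang et al.\ \cite{JNVW} also build on this idea.

We use it in a different form. Instead of following the lifetime of one item, we bound the total mass that a deviation can displace. We then treat the \emph{reciprocal} of the time at which mass is eaten as its price. All items together cost about $ng$. Roughly speaking, an agent who ranks the items truthfully obtains a fraction $1/(1+P)$ of her value for any bundle of price $P$. A single set of prices thus accounts for all time scales, which is why the logarithm appears under the square root. Our lower bounds also follow \cite{CFFGZZ} in setting a few specialists against a large crowd. Here the specialists want bundles of geometrically increasing sizes.

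Several other ingredients have precedents. Comparisons between manipulated and unmanipulated runs, close in spirit to our Lemma~\ref{lem:displace}, underlie the bounds on the gain from manipulating Probabilistic Serial \cite{WWZ20,BTWY} and sequential picking \cite{XL20}. Guarantees of the form $1/(1+P)$ are familiar from proportional-share markets, where agents place numerical bids. Zhang \cite{Zhang05} proved an $O(\sqrt n)$ welfare bound for the pure equilibria of such markets under a competitiveness assumption. Garg, Tao and V\'egh \cite{GTV} proved logarithmic bounds on the Pareto inefficiency of Probabilistic Serial with truthful reports. Our passage to general equilibria follows the smoothness method \cite{Rough09}, in the form used for correlated types by Lucier and Paes Leme \cite{LPL11}.

The welfare lost by using only truthful rankings is called \emph{distortion}. For matchings, the optimal distortion is $\Theta(\sqrt n)$ \cite{FFZ14}. For allocation, Halpern and Shah \cite{HS21} showed that it is $\Theta(n)$ when the number of items is unrestricted. Bei, Lu, Manurangsi and Suksompong \cite{BLMS} showed that some Round-Robin order loses a factor of only $O(\sqrt n\log(mn))$. Theorem~\ref{thm:distortion} improves that bound and gives the optimal distortion for every $m$. Caragiannis, Gkatzelis and Homrighausen \cite{CGH26} study distortion under stochastic valuations. The equilibria of Round-Robin have been studied with respect to fairness by Amanatidis et al.\ \cite{ABFLLR}, and in course allocation by Budish and Cantillon \cite{BC12}.

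All of our proofs are self-contained, apart from Nash's existence theorem for finite games.

\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ agents and a set $A=\{1,\dots,m\}$ of items. Agent $i$ has values $u_{ij}\ge0$ with $\sum_j u_{ij}=1$, and her value for a bundle $O$ is $u_i(O)=\sum_{j\in O}u_{ij}$. We write $\bu$ for the profile of valuations.

A mechanism maps a profile $\bs=(s_1,\dots,s_n)$ of reports to a random allocation of all the items. Let $x_{ij}(\bs)$ be the probability that agent $i$ receives item $j$, and let $x_i(S,\bs)=\sum_{j\in S}x_{ij}(\bs)$. The utility of agent $i$, the social welfare and the optimal welfare are
\[
U_i(\bs)=\sum_j u_{ij}x_{ij}(\bs),\qquad
\SW(\bu,\bs)=\sum_i U_i(\bs),\qquad
\OPT(\bu)=\sum_j\max_i u_{ij}.
\]
Note that $\OPT(\bu)\le\min\{n,m\}$. A mechanism is \emph{ordinal} if its reports are strict rankings of $A$. A \emph{truthful ranking} lists the items by nonincreasing value.

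\begin{definition}
A profile $\bs$ is a \emph{pure Nash equilibrium} if $U_i(\bs)\ge U_i(s_i',\bs_{-i})$ for every agent $i$ and every report $s_i'$. The \emph{pure Price of Anarchy} is the supremum of $\OPT(\bu)/\SW(\bu,\bs)$ over all valuation profiles $\bu$ and their pure Nash equilibria $\bs$.
\end{definition}
The mixed Price of Anarchy is defined in the same way, using mixed Nash equilibria and expected welfare.

In an \emph{eating mechanism}, each report specifies an \emph{eating rule}. This is a probability vector $c(\cdot\mid B)$ supported on $B$, for every nonempty $B\subseteq A$. Every item starts with one unit of mass. While $B$ is the set of items with positive remaining mass, an agent with rule $c$ eats item $j$ at rate $c(j\mid B)$. The process ends at time $m/n$, and $x_{ij}$ is the amount of item $j$ eaten by agent $i$.

\begin{definition}\label{def:regular}
An eating mechanism is \emph{regular} if the following conditions hold.
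\begin{enumerate}
\item[(a)] Every eating rule satisfies $c(j\mid B)\ge c(j\mid C)$ whenever $j\in B\subseteq C$.
\item[(b)] For every strict ranking and every $\epsilon\in(0,1)$, some report puts rate at least $1-\epsilon$ on the highest-ranked item of each set $B$. We call such a report \emph{$\epsilon$-greedy} for the ranking.
\end{enumerate}
\end{definition}

In \emph{Probabilistic Serial} (PS), an agent reports a ranking and eats her highest-ranked available item. This mechanism is clearly regular.

In \emph{Cardinal Probabilistic Serial} (CPS), an agent reports a unit-sum vector $s_i$ and eats at rates $c(j\mid B)=s_{ij}/\sum_{k\in B}s_{ik}$. When the denominator is zero, we let her eat the available item of smallest index. Condition (a) is immediate. For (b), she reports a value proportional to $\epsilon^r$ for the item of rank $r$. The convention for a zero denominator is used only to exhibit an equilibrium in Theorem~\ref{thm:lower}. The upper bounds hold under any convention satisfying (a).

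Let $R_j(t,\bs)$ be the mass of item $j$ remaining at time $t$, and let $R_S=\sum_{j\in S}R_j$. Let $T_S(\bs)$ be the first time at which all of $S$ has been eaten, with $T_\emptyset=0$. The agents eat at total rate $n$, so
\begin{equation}\label{eq:speed}
T_S(\bs)\ge |S|/n .
\end{equation}

\section{Price of Anarchy guarantees}\label{sec:upper}

Fix a regular eating mechanism. We begin by showing that, up to time $t$, a deviating agent can displace no more mass than she can eat. This takes the place of the single-item lemma of \cite{CFFGZZ}. We write $y^+=\max\{y,0\}$.

\begin{lemma}\label{lem:displace}
Suppose that $\bs$ and $\bs'$ differ only in the report of agent $i$. Then, for every $t\in[0,m/n]$,
\[
\sum_{j\in A}\bigl(R_j(t,\bs)-R_j(t,\bs')\bigr)^+\le t .
\]
In particular, for every $S\subseteq A$, the time $T=T_S(\bs')$ satisfies $R_S(T,\bs)\le T$.
\end{lemma}

\begin{proof}
Denote the sum by $D(t)$. It is continuous and piecewise linear, and $D(0)=0$. Let $B$ and $B'$ be the sets of items available at time $t$ under $\bs$ and $\bs'$, and let
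\[
J=\{j:R_j(t,\bs)>R_j(t,\bs')\}.
\]
These three sets are locally constant outside a finite set of times. At all other times, the derivative of $D$ is the rate at which $J$ is eaten under $\bs'$ minus the rate at which it is eaten under $\bs$.

Consider an agent other than $i$, and let $c$ be her rule. By the definition of $J$, we have $J\subseteq B$ and $B\setminus J\subseteq B'$. Put $C=B\cup B'$, so that $C\setminus J\subseteq B'$. Applying condition (a) twice gives
\[
c(J\mid B')=1-c(C\setminus J\mid B')
\le 1-c(C\setminus J\mid C)
=c(J\mid C)\le c(J\mid B).
\]
Her contribution to the derivative is therefore at most zero. Agent $i$ contributes at most one, so $D(t)\le t$. The last statement follows because $R_S(T,\bs')=0$.
\end{proof}

We now define the prices. Set
\begin{equation}\label{eq:param}
\ell=g+\ln(1+g)+4,\qquad \lambda=\frac1{\sqrt{n\ell}},\qquad \tau=\frac\lambda2 .
\end{equation}
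Under a profile $\bs$, mass eaten at time $t$ costs $1/\max\{t,\tau\}$ per unit. Let $\pi_j(\bs)$ be the resulting total price of item $j$, and let $\pi(O,\bs)=\sum_{j\in O}\pi_j(\bs)$. These prices are used only in the analysis.

Since mass is eaten at rate $n$,
\[
\pi(A,\bs)=n\int_0^{m/n}\frac{dt}{\max\{t,\tau\}}
\le n\Bigl(1+\Bigl(\ln\frac{2m\sqrt\ell}{\sqrt n}\Bigr)^{\!+}\Bigr).
\]
We have $m/\sqrt n\le e^g$ and $\ell\le4(1+g)$, so the logarithmic term is at most $g+2\ln2+\frac12\ln(1+g)$. As $2+2\ln 2<4$, it follows that
\begin{equation}\label{eq:budget}
n+\pi(A,\bs)=n+n\int_0^{m/n}\frac{dt}{\max\{t,\tau\}}\le n\ell=\frac1{\lambda^2}.
\end{equation}

For any profile $\bs'$, define
\[
w_i(\bs')=\int_0^{m/n}\max\{u_{ij}:R_j(t,\bs')>0\}\,dt .
\]
If the report of agent $i$ in $\bs'$ is $\epsilon$-greedy for a truthful ranking, then
\begin{equation}\label{eq:greedy}
U_i(\bs')\ge(1-\epsilon)\,w_i(\bs').
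\end{equation}
The next lemma bounds $w_i$ after a deviation in terms of the prices before it.

\begin{lemma}\label{lem:price}
Let $\bs'=(s_i',\bs_{-i})$. Then $w_i(\bs')\ge1/n$. Moreover, if a bundle $O$ has price $P=\pi(O,\bs)$ with $\tau(1+P)\le1$, then
\[
u_i(O)\le(1+P)\,w_i(\bs').
\]
\end{lemma}

\begin{proof}
For $\theta\ge0$, let $S_\theta=\{j:u_{ij}>\theta\}$. The best available item has value greater than $\theta$ precisely until $S_\theta$ is exhausted. Hence
\[
w_i(\bs')=\int_0^\infty T_{S_\theta}(\bs')\,d\theta,
\qquad
u_i(O)=\int_0^\infty|S_\theta\cap O|\,d\theta .
\]
By \eqref{eq:speed}, we get $w_i(\bs')\ge\frac1n\int_0^\infty|S_\theta|\,d\theta=1/n$.

Now fix $\theta$ such that $Q=S_\theta\cap O$ is nonempty, and let $T=T_{S_\theta}(\bs')$. By Lemma~\ref{lem:displace}, at least $|Q|-T$ units of $Q$ are eaten by time $T$ under $\bs$. Each of these units costs at least $1/\max\{T,\tau\}$, and so
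\begin{equation}\label{eq:key}
|Q|\le T+P\max\{T,\tau\}.
\end{equation}
If $T<\tau$, this gives $|Q|<\tau(1+P)\le1$, a contradiction. Thus $T\ge\tau$ and $|Q|\le(1+P)T$. Integrating over $\theta$ proves the lemma.
\end{proof}

The two guarantees of Lemma~\ref{lem:price} combine into one linear inequality. This step is responsible for the leading constant.

\begin{lemma}\label{lem:combine}
Let $w\ge1/n$, $V\in[0,1]$ and $P\ge0$. Suppose that $V\le(1+P)w$ or $\tau(1+P)>1$. Then
\[
w+\lambda^2(1+P)\ge\frac{1-V}{n}+2\lambda V .
\]
\end{lemma}

\begin{proof}
In the first case, the left-hand side is at least
\[
w+\frac{\lambda^2V}{w}=(1-V)w+V\Bigl(w+\frac{\lambda^2}{w}\Bigr)\ge\frac{1-V}n+2\lambda V .
\]
In the second case, $\lambda^2(1+P)>\lambda^2/\tau=2\lambda\ge 2\lambda V$, while $w\ge(1-V)/n$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For every valuation profile $\bu$, every report profile $\bs$ and all reports $s_1',\dots,s_n'$,
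\[
\sum_{i=1}^n w_i(s_i',\bs_{-i})\ge\max\Bigl\{1,\ \Bigl(2\lambda-\frac1n\Bigr)\OPT(\bu)\Bigr\}.
\]
\end{lemma}

\begin{proof}
The sum is at least $1$ by Lemma~\ref{lem:price}. Let $(O_1,\dots,O_n)$ be an optimal allocation. By Lemma~\ref{lem:price}, we may apply Lemma~\ref{lem:combine} to each agent $i$, with $V=u_i(O_i)$ and $P=\pi(O_i,\bs)$. Adding the resulting inequalities gives
\[
\sum_i w_i(s_i',\bs_{-i})+\lambda^2\bigl(n+\pi(A,\bs)\bigr)\ge1+\Bigl(2\lambda-\frac1n\Bigr)\OPT(\bu).
\]
By \eqref{eq:budget}, the second term on the left is at most $1$.
\end{proof}

The upper bound now follows.

\begin{theorem}\label{thm:upper}
The pure Price of Anarchy of every regular eating mechanism is at most $2\Gamma$. If $\ell\le n$, it is also at most
\[
\frac{\sqrt{n\ell}}{2-\sqrt{\ell/n}},
\]
which equals $(\frac12+o(1))\sqrt{ng}$ in the main regime.
\end{theorem}

\begin{proof}
Let $\bs$ be a pure Nash equilibrium, and let $s_i'$ be $\epsilon$-greedy for a truthful ranking of agent $i$. By \eqref{eq:greedy}, we have $U_i(\bs)\ge(1-\epsilon)w_i(s_i',\bs_{-i})$. Applying Lemma~\ref{lem:smooth} and letting $\epsilon\to0$ gives
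\[
\SW(\bu,\bs)\ge\max\{1,(2\lambda-1/n)\OPT(\bu)\}.
\]
The first term bounds the ratio by $\min\{n,m\}$. When $\ell\le n$, the second term gives the displayed bound, which is at most $\sqrt{n\ell}$. When $\ell>n$, the ratio is at most $n<\sqrt{n\ell}$. Since $\ell\le4(1+g)$, the ratio is at most $2\Gamma$ in all cases. In the main regime, $\ell=(1+o(1))g=o(n)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Our instances have $K$ \emph{specialists}, each interested in her own block of items, and a \emph{crowd} of $n-K$ identical agents. The crowd consumes the blocks in order. Each block is large enough, compared with all earlier blocks together, that its specialist can obtain only a small fraction of it.

If $\Gamma<2$, then the lower bounds of order $\Gamma$ in this paper are trivial, since all the ratios are at least one. So assume that $\Gamma\ge2$, and define
\[
K=\bigl\lfloor\min\{g\sqrt n,\ \sqrt{gn},\ n/2\}\bigr\rfloor,\qquad
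b=\frac Kg,\qquad
\Delta=\frac{K(b+1)}{n-K}.
\]
Starting from $z_0=0$, define for $a=1,\dots,K$
\[
q_a=\lfloor z_{a-1}/b\rfloor+1,\qquad z_a=z_{a-1}+q_a .
\]
The $a$th \emph{block} is $Q_a=\{z_{a-1}+1,\dots,z_a\}$, and the $a$th \emph{prefix} is $Z_a=\{1,\dots,z_a\}$.

\begin{lemma}\label{lem:blocks}
The parameters have the following properties.
\begin{enumerate}
\item $K\ge\max\{1,\Gamma/4\}$, $b\le\sqrt n$ and $\Delta\le3$.
\item In the main regime, $K=(1-o(1))\sqrt{ng}$ and $\Delta\le1+o(1)$.
\item The sizes $q_a$ are nondecreasing, $z_{a-1}<bq_a$ for every $a$, and $z_K\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g\ge1$, then $g\sqrt n\ge\sqrt{gn}\ge\sqrt{n(1+g)/2}$. If $g<1$, then $m/\sqrt n<e-1$, and concavity of the logarithm gives $\sqrt{gn}\ge g\sqrt n\ge m/(e-1)$. In both cases the minimum defining $K$ is at least $\Gamma/2\ge1$. This proves the lower bound on $K$.

The inequality $K\le g\sqrt n$ gives $b\le\sqrt n$. The inequality $K\le\sqrt{gn}$ gives $Kb\le n$, so $\Delta\le(n+K)/(n-K)\le3$. In the main regime, eventually $K=\lfloor\sqrt{gn}\rfloor=o(n)$, which proves the second statement.

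The first two claims of the third statement follow from the definition of $q_a$. Finally, $z_a+b\le(1+1/b)(z_{a-1}+b)$, and hence
\[
z_K\le b(e^{K/b}-1)=b(e^g-1)=bm/\sqrt n\le m .
\]
\end{proof}

Specialist $a\in\{1,\dots,K\}$ has value $1/q_a$ for each item of $Q_a$, and zero for all other items. Thus $\OPT\ge K$. The members of the crowd share one unit-sum valuation, so their total utility is at most $1$ in every allocation. Since $z_a/q_a\le b+1$, we obtain the following implication:
\begin{equation}\label{eq:template}
\EE[x_a(Q_a,\bs)]\le\frac{z_a}{n-K}\ \text{ for all }a\le K
\quad\Longrightarrow\quad
\frac{\OPT}{\EE[\SW]}\ge\frac K{1+\Delta}.
\end{equation}
By Lemma~\ref{lem:blocks}, this ratio is at least $\Gamma/16$, and at least $(\frac12-o(1))\sqrt{ng}$ in the main regime.

\begin{theorem}\label{thm:lower}
The pure Price of Anarchy of both PS and CPS is at least $\Gamma/16$. In the main regime it is at least $(\frac12-o(1))\sqrt{ng}$.
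\end{theorem}

\begin{proof}
Give the crowd the unit-sum valuation
\begin{equation}\label{eq:crowd}
h_j=\frac1K\sum_{a:\,j\in Z_a}\frac1{z_a}.
\end{equation}
Consider the profile in which the crowd eats in index order, while specialist $a$ eats from $Q_a$ as long as possible and then eats in index order. In PS, these are truthful rankings. In CPS, each specialist reports her true valuation, and each member of the crowd reports value $1$ for item $1$.

Put $t_a=z_a/(n-K+a)$, so that $t_0=0$. We first note that $t_{a-1}<q_a$. This is clear for $a=1$. For $a\ge2$, it follows from $z_{a-1}<bq_a$ and
\[
b\le\sqrt n\le n/2+1\le n-K+a-1 .
\]

We claim that $Z_a$ is exhausted at time $t_a$, and that until then every later block is eaten only by its own specialist, at unit rate. Suppose that this holds for $a-1$. At time $t_{a-1}$, block $Q_a$ has mass $q_a-t_{a-1}>0$. From then on it is eaten by the crowd and by specialists $1,\dots,a$. It is exhausted at time
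\[
t_{a-1}+\frac{q_a-t_{a-1}}{n-K+a}=t_a .
\]
Every later block has size at least $q_{a+1}>t_a$, so its specialist is still eating it. This proves the claim. Consequently, specialist $a$ obtains $t_a$ units of $Q_a$, and each member of the crowd obtains $t_a$ units of $Z_a$ for every $a$.

Now fix $a$, and suppose that either specialist $a$ or a member of the crowd deviates. Among the crowd and specialists $1,\dots,a$, there are $n-K+a-1$ other agents. Each of them eats only from $Z_a$ as long as any of it remains. Suppose that $Z_a$ is exhausted at time $T$ and that the deviator obtains $y$ units of it. Then
\[
y\le T\qquad\text{and}\qquad y+(n-K+a-1)T\le z_a ,
\]
which imply $y\le t_a$. Hence specialist $a$ cannot gain. The utility of a member of the crowd is a positive combination of the amounts that she obtains from the prefixes, so she cannot gain either.

The profile is therefore a pure Nash equilibrium. Since $t_a\le z_a/(n-K)$, the theorem follows from \eqref{eq:template}.
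\end{proof}

The same loss is forced by envy-freeness. An ordinal mechanism is \emph{envy-free} if $x_i(Z,\bs)\ge x_k(Z,\bs)$ for every profile $\bs$, all agents $i$ and $k$, and every initial segment $Z$ of the ranking $s_i$. PS is envy-free, because agent $i$ eats only from $Z$ until it is exhausted.

\begin{theorem}\label{thm:ef}
The mixed Price of Anarchy of every envy-free ordinal mechanism is at least $\Gamma/16$. In the main regime it is at least $(\frac12-o(1))\sqrt{ng}$.
\end{theorem}

\begin{proof}
Let the crowd have value $1/m$ for every item. Envy-freeness with $Z=A$ implies that every agent receives $m/n$ items in expectation. The members of the crowd are therefore indifferent between all their reports.

Fix their reports to be the index order, and take a mixed Nash equilibrium of the resulting finite game among the specialists. This gives an equilibrium of the whole game. In every realization of the reports, each of the $n-K$ members of the crowd obtains at least as much of $Z_a$ as specialist $a$ does. Hence $x_a(Q_a,\bs)\le z_a/(n-K)$, and \eqref{eq:template} applies.
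\end{proof}

\section{General solution concepts}\label{sec:general}

Lemma~\ref{lem:smooth} holds for every pair of valuation and report profiles. Moreover, the deviation used in Theorem~\ref{thm:upper} depends only on the deviator's own valuation. She does not need to know her optimal bundle or the order in which the items disappear. This lets us treat the standard solution concepts together.

\begin{definition}
A joint distribution of $(\bu,\bs)$ is a \emph{Bayesian coarse correlated equilibrium} if, for every agent $i$ and every measurable map $\sigma$ from valuations to reports,
\[
\EE[U_i(\bs)]\ge\EE[U_i(\sigma(u_i),\bs_{-i})].
\]
The corresponding Price of Anarchy is the supremum of $\EE[\OPT(\bu)]/\EE[\SW(\bu,\bs)]$ over all such distributions.
\end{definition}
When $\bu$ is fixed, these are the coarse correlated equilibria, which include the mixed Nash equilibria. The definition also covers Bayes--Nash equilibria for every prior, whether or not the valuations are independent.

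\begin{theorem}\label{thm:bayes}
The bounds of Theorem~\ref{thm:upper} hold for Bayesian coarse correlated equilibria.
\end{theorem}

\begin{proof}
Let $\sigma(u_i)$ be a fixed $\epsilon$-greedy report for the truthful ranking of $u_i$ that breaks ties by index. The equilibrium condition, \eqref{eq:greedy} and Lemma~\ref{lem:smooth} give
\[
\EE[\SW]\ge(1-\epsilon)\,\EE\Bigl[\sum_i w_i(\sigma(u_i),\bs_{-i})\Bigr]
\ge(1-\epsilon)\max\Bigl\{1,\Bigl(2\lambda-\frac1n\Bigr)\EE[\OPT]\Bigr\}.
\]
Let $\epsilon\to0$ and conclude as in Theorem~\ref{thm:upper}.
\end{proof}

Together with Theorem~\ref{thm:lower}, this shows that the Price of Anarchy of PS and CPS has the same asymptotic value under all these solution concepts.

\section{Extensions}\label{sec:ext}

\subsection{Price of Stability}

The \emph{Price of Stability} \cite{ADKTWR} compares the optimum with the best equilibrium, in the worst case over valuation profiles that have an equilibrium. On the instance of Theorem~\ref{thm:lower}, choosing a different equilibrium improves the welfare by at most a constant factor.

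\begin{theorem}\label{thm:pos}
In every regular eating mechanism, each coarse correlated equilibrium of the instance of Theorem~\ref{thm:lower} has expected welfare at most $1+2\Delta\le7$. Hence the pure Price of Stability of PS and CPS is $\Theta(\Gamma)$.
\end{theorem}

\begin{proof}
Some member $i$ of the crowd has expected utility at most $1/(n-K)$. Let her deviate to an $\epsilon$-greedy report for the index order, which is a truthful ranking for her. For a realization $\bs$ of the equilibrium, let $\bs'$ be the profile after this deviation. By \eqref{eq:crowd},
\[
w_i(\bs')=\frac1K\sum_{a=1}^K\frac{T_{Z_a}(\bs')}{z_a}.
\]
Fix $a$ and put $T=T_{Z_a}(\bs')$. Under $\bs$, specialist $a$ eats at most $T$ units up to time $T$. By Lemma~\ref{lem:displace}, at most $T$ units of $Z_a$ remain at that time. Thus $q_aU_a(\bs)\le2T$, and so
\[
w_i(\bs')\ge\frac1{2K(b+1)}\sum_{a=1}^KU_a(\bs).
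\]
The equilibrium condition and \eqref{eq:greedy} give $(1-\epsilon)\EE[w_i(\bs')]\le1/(n-K)$. Letting $\epsilon\to0$, we find that the specialists have total expected utility at most $2\Delta$. The crowd contributes at most $1$.

For PS and CPS, this instance has a pure equilibrium by the proof of Theorem~\ref{thm:lower}, and $\OPT\ge K\ge\Gamma/4$. The upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\subsection{Round-Robin}

In \emph{Random Round-Robin} (RR), the agents report rankings and are then placed in a uniformly random order. They take turns cyclically in this order, each taking her highest-ranked remaining item. It is convenient to let the turns continue forever, with nothing taken once the items have run out.

Fix an agent $i$, the reports $\bs_{-i}$ and the relative order $\omega$ of the other agents. In the \emph{reference run}, agent $i$ is absent and the others pick cyclically in the order $\omega$. Let $B_c$ be the set of items available after $c$ turns of this run. The following is a discrete counterpart of Lemma~\ref{lem:displace}.

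\begin{lemma}\label{lem:rr}
Insert agent $i$ at any position in $\omega$, with any report. After she has had $k$ turns and the others have had $c$ turns in total, the available set $B'$ satisfies $B'\subseteq B_c$ and $|B_c\setminus B'|\le k$.
\end{lemma}

\begin{proof}
We use induction on the turns. A turn of agent $i$ removes at most one item from $B'$. Consider a turn of another agent. If $B_c$ is empty, nothing changes. Otherwise, let $j$ be her highest-ranked item in $B_c$. If $j\in B'$, she takes it in both runs. If $j\notin B'$, then $j$ leaves the difference between the two sets, and at most one item enters it. In both cases the inclusion is preserved.
\end{proof}

\begin{theorem}\label{thm:rr}
The mixed Price of Anarchy of RR is $\Theta(\Gamma)$, and equals $(\frac12+o(1))\sqrt{ng}$ in the main regime. The same holds for Bayesian coarse correlated equilibria.
\end{theorem}

\begin{proof}
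We start with the upper bound. Fix $\bu$ and $\bs$. For each order of all the agents, assign the price $1/\max\{(r-1)/n,\tau\}$ to the item taken at turn $r$ under $\bs$. Comparing the sum of these prices with the integral in \eqref{eq:budget} gives
\begin{equation}\label{eq:rrbudget}
\lambda^2\bigl(n+\pi(A)\bigr)\le1+\lambda^2/\tau=1+2\lambda .
\end{equation}

Fix an agent $i$ and the relative order $\omega$ of the others. Let $w_i$ be her expected utility, conditional on $\omega$, if she deviates to a truthful ranking. We show that both conclusions of Lemma~\ref{lem:price} hold for $w_i$, with the prices arising from any position of $i$ in $\omega$.

Let $N_\theta$ be the expected number of items of $S_\theta=\{j:u_{ij}>\theta\}$ that she obtains after deviating, conditional on $\omega$. Then $w_i=\int_0^\infty N_\theta\,d\theta$. Each turn $r$ is hers with probability $1/n$. In that event, she has had $k_r=\lfloor(r-1)/n\rfloor$ earlier turns, and the others have had $r-1-k_r$. An item of $S_\theta$ is available at every turn $r\le|S_\theta|$. Therefore $N_\theta\ge|S_\theta|/n$ and $w_i\ge1/n$.

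Next, let $O$ be a bundle of price $P$ with $\tau(1+P)\le1$, and suppose that $Q=S_\theta\cap O$ is nonempty. Let $r^*$ be the smallest $r\ge1$ such that
\[
|Q\cap B_{r-1-k_r}|\le k_r ,
\]
and put $T=(r^*-1)/n$. If a turn $r<r^*$ belongs to agent $i$, then by Lemma~\ref{lem:rr} an item of $Q$ is available, and she takes an item of $S_\theta$. Hence $N_\theta\ge T$.

Now consider the run under $\bs$, with $i$ in any position. Its first $r^*$ turns include at most $k_{r^*}+1$ turns of $i$, and thus at least $r^*-1-k_{r^*}$ turns of the others. By the inclusion in Lemma~\ref{lem:rr}, at most $k_{r^*}\le T$ items of $Q$ remain after these turns. Each item taken in these turns costs at least $1/\max\{T,\tau\}$. This proves \eqref{eq:key}. As before, it follows that $|Q|\le(1+P)T\le(1+P)N_\theta$, and integration gives $u_i(O)\le(1+P)w_i$.

For each order of all the agents, apply Lemma~\ref{lem:combine} to the optimal bundles and use \eqref{eq:rrbudget}. This gives $\sum_iw_i\ge(2\lambda-1/n)\OPT(\bu)-2\lambda$. We also have $\sum_iw_i\ge1$. Averaging over the order, we obtain
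\begin{equation}\label{eq:rrsmooth}
\sum_iU_i(s_i',\bs_{-i})\ge\max\Bigl\{1,\ \frac{2\lambda-1/n}{1+2\lambda}\,\OPT(\bu)\Bigr\},
\end{equation}
where $s_i'$ is a truthful ranking. Since $1+2\lambda\le2$, and $\lambda\to0$ in the main regime, the upper bounds follow as in Theorems~\ref{thm:upper} and~\ref{thm:bayes}.

For the lower bound, use the instance of Theorem~\ref{thm:ef}. The number of items that an agent receives does not depend on the reports, so the crowd is again indifferent. Fix its reports to be the index order, and take a mixed equilibrium among the specialists.

The prefix $Z_a$ is exhausted no later than the crowd's $z_a$th turn. Write $z_a=d(n-K)+c$, with integers $d\ge0$ and $1\le c\le n-K$. That turn belongs to the $c$th member of the crowd in round $d+1$. The expected number of earlier turns of specialist $a$ is
\[
d+\frac c{n-K+1}\le\frac{z_a}{n-K}.
\]
Hence \eqref{eq:template} applies.
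\end{proof}

\subsection{Truthful rankings}

The \emph{distortion} of an ordinal mechanism is the supremum of $\OPT(\bu)/\SW(\bu,\bs)$ over all $\bu$ and all profiles $\bs$ of truthful rankings. The next theorem shows that, up to a constant factor, the worst-case equilibrium guarantee of PS and RR is as good as any guarantee obtainable from truthful rankings. The lower bound combines groups of indistinguishable agents, as in \cite{FFZ14}, with nested sets of valued items, as in \cite{BLMS,HS21}.

\begin{theorem}\label{thm:distortion}
PS and RR have distortion $O(\Gamma)$. Every ordinal mechanism has distortion at least $\Gamma/24$.
\end{theorem}

\begin{proof}
For the upper bounds, let $\bs$ be truthful, and take $s_i'=s_i$ in Lemma~\ref{lem:smooth} and in \eqref{eq:rrsmooth}.

For the lower bound, put
\[
D=\min\{n,\max\{1,\lfloor g\rfloor\}\},\qquad
C=\min\{m,\lfloor\sqrt{n/D}\rfloor\}.
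\]
Then $C^2D\le n$. We also have $C2^{D-1}\le m$. This is immediate for $D=1$. For $D\ge2$, it follows from $C\le\sqrt n$ and $2^{D-1}\le2^{g-1}\le e^g-1=m/\sqrt n$. Finally, $\max\{1,\lfloor g\rfloor\}\ge(1+g)/3$, so
\[
CD\ge\min\{m,\tfrac12\sqrt{nD}\}\ge\Gamma/4 .
\]

Choose $C$ disjoint lists of $2^{D-1}$ items each. Split the agents into $C$ groups, each of size at least $\lfloor n/C\rfloor\ge D$. All agents of group $c$ report the same ranking, which begins with list $c$. This fixes the probabilities $x_{ij}$.

In each group, choose a uniformly random sequence of $D$ distinct agents. The $d$th chosen agent spreads her value equally over the first $2^{d-1}$ items of the group's list. All unchosen agents spread their value equally over $A$. The reported rankings are truthful for every choice.

Give the $d$th chosen agent of each group those of her valued items that are not valued by an earlier chosen agent of that group. She receives value at least $1/2$, so $\OPT\ge CD/2$.

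Under the mechanism, the unchosen agents have total utility at most $1$. Each chosen agent is a uniformly random member of her group, so her expected utility is at most $1/\lfloor n/C\rfloor\le2C/n$. For some choice, the welfare is therefore at most $1+2C^2D/n\le3$. The distortion is at least $CD/6\ge\Gamma/24$.
\end{proof}

\section{Conclusion and Future Work}

We have determined the Price of Anarchy of Probabilistic Serial, its cardinal variant and Random Round-Robin, up to a constant factor for all $n$ and $m$, and up to a factor $1+o(1)$ in the main regime. When $m\ge n$ and $\log m=O(n)$, allowing agents to receive bundles multiplies the $\sqrt n$ loss for matchings by $\Theta(\sqrt{\log m})$. Every envy-free ordinal mechanism suffers this loss at some equilibrium, and every ordinal mechanism suffers it on some profile of truthful rankings.

Our bounds leave open the leading constants for the Price of Stability and for the optimal distortion. They also leave open the leading constant of the Price of Anarchy outside the main regime. A broader question is whether envy-freeness in Theorem~\ref{thm:ef} can be replaced by symmetry with respect to agents and items. A proof would have to rule out mechanisms in which agents use their rankings to signal numerical information.

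\end{document}
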